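# A short proof of the Park–Takhtajan–Teo theorem on Chern forms over Schottky space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Park, Takhtajan and Teo computed the connections and Chern forms of the cusp metrics $h_j$ and the Liouville metric $e^{S/\pi}$ over the Schottky space of punctured surfaces. We give a short and complete proof. The main observation is that every small deformation is induced by a map that is affine near the boundary of a fundamental domain and a translation near each puncture. With this map the boundary terms cancel at once and the regularization contributes nothing.

## 1. The theorem

Let $g\ge2$ and $n\ge0$. A point of the Schottky space $\mathfrak S_{g,n}$ consists of a Schottky group $\Sigma$ with free generators $L_1,\dots,L_g$, together with distinct points $x_1,\dots,x_n$ of $X=\Sigma\backslash\Omega$. Here $\Omega$ is the domain of discontinuity. The attracting and repelling fixed points of $L_1$ are $0$ and $\infty$, and the attracting fixed point of $L_2$ is $1$.

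Choose a fundamental domain $D$ bounded by disjoint piecewise smooth Jordan curves $C_k$ and $C_k'=-L_k(C_k)$, oriented as $\partial D$, with lifts $w_j$ of the $x_j$ in its interior. Put $X^\circ=X\setminus\{x_1,\dots,x_n\}$, and let $\Omega^\circ$ be its preimage in $\Omega$. The complete hyperbolic metric of $X^\circ$ lifts to $e^\varphi|dw|^2$, where

$$\varphi_{w\bar w}=\tfrac12e^\varphi,\qquad \varphi\circ\gamma+\log|\gamma'|^2=\varphi\quad(\gamma\in\Sigma).\tag{1}$$

**The cusp metrics.** For each $j$ choose a holomorphic universal covering $J_j:\mathbb H\to\Omega^\circ$ of period $1$ with

$$J_j(z)=w_j+\beta_jq+O(q^2),\qquad q=e^{2\pi iz},\quad z=x+iy,\quad\beta_j\ne0.\tag{2}$$

Put $h_j=|\beta_j|^2$. Let $\mathcal L_j$ be the line bundle over $\mathfrak S_{g,n}$ with fibre $T^*_{x_j}X$, locally framed by $dw$ at $w_j$. Put $\mathcal L=\bigotimes_j\mathcal L_j$.

**The action.** Let $d^2w$ be Euclidean area and $\Lambda=(|\varphi_w|^2+e^\varphi)\,d^2w$. Put $\theta_1=0$, and for $k\ge2$ put

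$$\theta_k=\frac i2\Big(\varphi-\tfrac12\log|L_k'|^2-\log|c(L_k)|^2\Big)\Big(\frac{L_k''}{L_k'}\,dw-\frac{\overline{L_k''}}{\overline{L_k'}}\,d\bar w\Big).$$

Here $c(L_k)$ is the lower left entry of a matrix of $L_k$ with determinant $1$. Let $D_\delta$ be $D$ with the discs $|w-w_j|<\delta$ removed. Define

$$S=\lim_{\delta\to0}\Big(\int_{D_\delta}\Lambda+2\pi n\big(\log\delta+2\log|\log\delta|\big)\Big)+\sum_k\int_{C_k}\theta_k,\tag{3}$$

and $\mathscr S=S-\pi\sum_j\log h_j$.

**The Kähler metrics.** Let $\mathcal Q$ be the space of holomorphic quadratic differentials on $X^\circ$ with at most simple poles at the $x_j$. Write $(Q,\mu)=\int_DQ\mu\,d^2w$. A tangent vector to $\mathfrak S_{g,n}$ is a Beltrami differential modulo those that annihilate $\mathcal Q$. It has a unique *harmonic* representative $\mu=e^{-\varphi}\overline Q$ with $Q\in\mathcal Q$. The Weil–Petersson and Takhtajan–Zograf norms are

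$$\|\mu\|^2_{WP}=\int_D|\mu|^2e^\varphi\,d^2w,\qquad \|\mu\|^2_{TZ,j}=\int_0^\infty\!\!\int_0^1|\mu\circ J_j|^2\,dx\,dy.$$

The second is the usual integral of $|\mu|^2$ against the Eisenstein series $E_j(z,2)$, unfolded. The forms $\omega_{WP}$ and $\omega_{TZ,j}$ restrict to $\frac i2\|\partial_t\|^2dt\wedge d\bar t$ on holomorphic discs, and $\omega_{TZ}=\sum_j\omega_{TZ,j}$. The Chern form of a metric $h$ is $\frac i{2\pi}\bar\partial\partial\log h$.

**The connection forms.** Put

$$T=\varphi_{ww}-\tfrac12\varphi_w^2,\qquad \mathcal E_j(w)=\frac12\sum_{\gamma\in\Sigma}\Big(\frac1{(\gamma w-w_j)^2}-\frac1{\gamma w(\gamma w-1)}\Big)\gamma'(w)^2.$$

These are holomorphic quadratic differentials on $X^\circ$, and $T$ is the Schwarzian derivative of $J_j^{-1}$. Both have leading term $\frac12(w-w_j)^{-2}$ at $w_j$, and $\mathcal E_j$ is regular at the other punctures. Define $(1,0)$-forms by their values on harmonic $\mu$:

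$$\mathscr R(\mu)=(T,\mu),\qquad R_j(\mu)=(\mathcal E_j,\mu),\qquad \pi R_0=\mathscr R-\sum_{j=1}^nR_j.$$

The coefficients of $-R_0$ in the standard coordinates of $\mathfrak S_{g,n}$ are the accessory parameters.

**Theorem** (Park–Takhtajan–Teo [PTT, Lemmas 2 and 3, Theorems 1 and 2]).

**(a)** *The quantities $h_j$ and $e^{S/\pi}$ define smooth Hermitian metrics on $\mathcal L_j$ and $\mathcal L$. Hence $\mathscr S$ is a smooth function on $\mathfrak S_{g,n}$.*

**(b)** *The connections are given by*

$$\partial\log h_j=-\frac2\pi R_j,\qquad \frac1\pi\,\partial S=2R_0,\qquad \partial\mathscr S=2\mathscr R.$$

**(c)** *The Chern forms are*

$$c_1(\mathcal L_j,h_j)=\frac43\,\omega_{TZ,j},\qquad c_1(\mathcal L,e^{S/\pi})=\frac1{\pi^2}\,\omega_{WP}.$$

*Consequently $\bar\partial\partial\mathscr S=-2i\big(\omega_{WP}-\frac{4\pi^2}3\omega_{TZ}\big)$.*

These are the main theorems of [PTT]. Its later sections, on quasi-Fuchsian groups and renormalized volume, are not treated here.

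## 2. Earlier proofs, and what is new

Zograf and Takhtajan proved the formulas for $S$ for punctured spheres [ZT1] and for $n=0$ [ZT2]. The case $n=0$ also has a cohomological treatment [TT] and an approach through renormalized volume [KS]. In genus zero, where there is no group, a short proof is given in [TZ2]. The Chern form of $\mathcal L_j$ goes back to [TZ1], Weng [We] and Wolpert [W2].

The proof of the full theorem in [PTT] deforms the surface by harmonic Beltrami differentials. These distort both $\partial D$ and the circles around the punctures. That proof refers to the two main computations of [ZT2] and evaluates four more contour integrals at each puncture. It also uses Ahlfors' lemma on the first variation of the hyperbolic metric, Wolpert's second variation formula [W1], a limit formula from [TZ1], and singular integral estimates at the cusps. The orbifold extension [TNA] follows the same method.

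**What is new** is the deformation in Lemma 1 and its use in place of the harmonic one. It has three effects.

- The first variation of $S$ becomes a planar integration by parts with no contribution from the punctures (§4).
- One residue formula finds the harmonic representative and the connections of the $h_j$ (§5).
- The second variation of $S$ follows by differentiating an integral over a fixed contour (§6).

None of the results listed above is assumed. Several ideas are borrowed, and are proved where they are used. Formula (4) is in the spirit of [MRW, Appendix A]. Deformations that are conformal near the cusps appear in [W2]. Identity (11) is used in genus zero in [TZ2]. The horizontal lift is due to Siu and Schumacher, and (14) is Schumacher's equation [Sch]. The limit at the end of §6 corresponds to [TZ1, Lemma 2].

Besides uniformization and the definitions in §1, we use two classical inputs.

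**(F1)** (Ahlfors–Bers [AB]; see also [A1, Ch. V].) Suppose $m$ lies in the open unit ball of $L^\infty(\mathbb C)$ and depends holomorphically on parameters $t$. Then the quasiconformal map with Beltrami coefficient $m$ fixing $0,1,\infty$ is continuous in $(t,w)$ and holomorphic in $t$. If $m=t\nu+O(t^2)$, its $t$-derivative at $0$ is

$$-\frac1\pi\int_{\mathbb C}\nu(s)\,\frac{w(w-1)}{(s-w)s(s-1)}\,d^2s.$$

**(F2)** The limit set of a Schottky group has area zero [A2]. If injections $F^t$ of a dense subset of the sphere into the sphere depend holomorphically on $t$ in a disc, and $F^0=\mathrm{id}$, then each extends to a quasiconformal map of the sphere [MSS].

Input (F2) is needed only to recognize the series $\mathcal E_j$ in part (b).

## 3. A deformation that is affine near the boundary

Let $(L_k^t,w_j(t))$ be a holomorphic family, with $t$ in a small polydisc about $0$. Superscripts label members of the family and are omitted at $t=0$. The subscripts $t,\bar t,w,\bar w$ denote Wirtinger derivatives.

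For $k\ge2$ let $p_k=L_k^{-1}(\infty)$, a finite limit point of $\Sigma$, and put $\alpha_k=d\arg(w-p_k)$. Since $L_k'=c(L_k)^{-2}(w-p_k)^{-2}$, we have

$$\theta_k=2\big(\varphi+\log|w-p_k|^2\big)\,\alpha_k,\qquad *d\log|L_k'|^2=-4\alpha_k,\tag{4}$$

where $*$ is the Hodge star. Both formulas hold for $k=1$ if we set $p_1=0$ and $\alpha_1=0$. Thus $\theta_k$ involves $L_k$ only through its pole.

**Lemma 1.** *For small $t$ there are diffeomorphisms $F^t:\Omega\to\Omega^t$, smooth in $(t,w)$ and holomorphic in $t$, with $F^0=\mathrm{id}$ and $F^tL_k=L_k^tF^t$, such that $F^t$ is*

- *the translation by $w_j(t)-w_j$ near $w_j$;*
- *the translation by $p_k(t)-p_k$ near $C_k$;*
- *complex affine near $C_k'$.*

*Proof.* Let $A_k^t$ be the translation by $p_k(t)-p_k$. The Möbius map $B_k^t=L_k^tA_k^tL_k^{-1}$ fixes $\infty$, so it is affine. Prescribe $A_k^t$ near $C_k$, $B_k^t$ near $C_k'$, and the stated translation near $w_j$.

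These $2g+n$ compact sets are disjoint. Choose cutoff functions $\chi$ with disjoint compact supports, each equal to $1$ near one of the sets, and put

$$F^t(w)=w+\sum\chi(w)\big(A^t(w)-w\big),$$

where $A^t$ is the map prescribed near that set. For small $t$ this is a diffeomorphism of $\mathbb C$, and $F^tL_k=L_k^tF^t$ near $C_k$. So the $L_k^t$ pair the boundary curves of $D^t=F^t(D)$, which is therefore a fundamental domain for $\Sigma^t$. Restrict $F^t$ to $\overline D$ and extend it equivariantly. ∎

We compute $S(t)$ using $D^t$. Independence of this choice is proved in §7.

**Lemma 2.** *The function $\varphi(t,w)$ is smooth away from the punctures. The coordinate $q(t,w)$ defined by (2) can be chosen smooth in a full neighbourhood of $(0,w_j)$.*

*Proof.* Let $f^t$ be the quasiconformal self-map of $\mathbb H$ that fixes $0,1,\infty$ and has the same Beltrami coefficient as $F^tJ_j$. It commutes with $z\mapsto z+1$, so $J_j^t=F^tJ_j(f^t)^{-1}$ is a covering as in (2). (If $n=0$, start from any universal covering and ignore (2).)

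Extend the coefficient by reflection and apply (F1), treating $t$ and $\bar t$ as independent parameters. Then $f^t(z)$ is a convergent power series in $t,\bar t$, locally uniformly in $z$. A local inverse $Z^t$ of $J_j^t$ is holomorphic and satisfies $Z^tF^t=f^tZ^0$. Cauchy's formula on the $F^t$-image of a small circle gives

$$Z^t(w)=\frac1{2\pi i}\oint\frac{f^t(Z^0(s))\,dF^t(s)}{F^t(s)-w},$$

which is smooth in $(t,w)$. Hence so is $e^\varphi=|Z_w|^2/(\operatorname{Im}Z)^2$. The same argument on a circle around $w_j$ applies to $q=e^{2\pi iZ}$. ∎

Define

$$\psi(t,w)=\varphi(t,F^tw)+\log|F^t_w|^2.$$

Near $\partial D$ and the punctures $F^t$ is conformal, so $e^\psi|dw|^2$ is the pulled-back hyperbolic metric there.

**Expansion at a cusp.** Fix $j$ and put

$$\ell(t)=\log h_j,\qquad \zeta=w-w_j,\qquad r=|\zeta|,\qquad Y=-\log|q(t,F^tw)|^2=4\pi y.$$

The quotient $q(t,F^tw)/\zeta$ is smooth, and equals $1/\beta_j(t)$ at $\zeta=0$. The hyperbolic metric is $4|dq|^2/(|q|Y)^2$. Therefore $\ell$ is smooth, and

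$$Y=-\log r^2+\ell(t)+\varepsilon_1,\qquad \psi=\log\frac4{r^2Y^2}+\varepsilon_2,$$

where $\varepsilon_1,\varepsilon_2$ are smooth in $(t,\zeta)$ and vanish at $\zeta=0$. Differentiating gives

$$\begin{aligned}\psi_{\bar w}&=-\frac1{\bar\zeta}\Big(1-\frac2Y\Big)+O(1),&\qquad\psi_t&=O(Y^{-1}),\\ \psi_{t\bar w}&=-\frac{2\ell_t}{\bar\zeta\,Y^2}+O(1),&\psi_{t\bar t}&=-\frac{2\ell_{t\bar t}}Y+O(Y^{-2}).\end{aligned}\tag{5}$$

It also gives

$$|\psi_w|^2+e^\psi=\frac1{r^2}\Big(1+\frac2{\log r}\Big)+O\Big(\frac1{r^2\log^2r}\Big).\tag{6}$$

All $t,\bar t$-derivatives of the remainder in (6) obey the same integrable bound, uniformly in $t$, because those of $1/Y$ are $O(Y^{-2})$.

The counterterm in (3) cancels the divergence of the first term of (6). Moreover $F^t(D_\delta)=D^t_\delta$ for small $\delta$. So, after pulling (3) back by $F^t$, we see that **the limit exists, is smooth in $t$, and may be differentiated under the integral sign.**

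From now on $t$ is a single complex variable. This suffices for (b) and (c), since $(1,0)$-forms and $(1,1)$-forms are determined by their restrictions to holomorphic discs. Put

$$V=\partial_tF^t\big|_{t=0},\qquad \nu=V_{\bar w}.$$

The Beltrami coefficient of $F^t$ is $m=t\nu+O(t^2)$, so $\nu$ represents the tangent vector $\partial_t$. By Lemma 1, both $\nu$ and $V_{ww}$ vanish near $\partial D$ and near the punctures.

## 4. The first variation of the action

**Proposition 3.** *At $t=0$,*

$$S_t=2(T,\nu).\tag{7}$$

*Proof.* With $\Phi=\varphi(t,F^tw)=\psi-\log|F^t_w|^2$, the chain rule gives

$$(F^t)^*\Lambda=\Big(\frac{|\Phi_{\bar w}-m\Phi_w|^2}{1-|m|^2}+(1-|m|^2)e^\psi\Big)d^2w.$$

Let $u=\psi_t|_{t=0}$. At $t=0$ we have $\Phi_t=u-V_w$, $m_t=\nu$ and $(\bar m)_t=0$. The $t$-derivative of the density is therefore

$$\big(u_w\varphi_{\bar w}+u_{\bar w}\varphi_w+ue^\varphi\big)+\big(-V_{ww}\varphi_{\bar w}-\nu_w\varphi_w-\nu\varphi_w^2\big).\tag{8}$$

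In the second bracket we can integrate by parts without boundary terms:

$$-\int_D V_{ww}\varphi_{\bar w}=\int_D\nu_{ww}\varphi=\int_D\nu\varphi_{ww},\qquad -\int_D\nu_w\varphi_w=\int_D\nu\varphi_{ww}.$$

So this bracket contributes $\int_D\nu(2\varphi_{ww}-\varphi_w^2)\,d^2w=2(T,\nu)$.

By (1), the first bracket of (8) times $d^2w$ is $\frac12d(u*d\varphi)$. Apply Stokes' theorem on $D_\delta$. The small circles contribute $O(1/|\log\delta|)$, by (5). Near $C_k$ we have $\psi\circ L_k+\log|L_k'|^2=\psi$ for all $t$, so $u\circ L_k=u$. By (1) and (4), the pair $C_k,C_k'$ then contributes

$$\frac12\int_{C_k}u*d(\varphi-\varphi\circ L_k)=-2\int_{C_k}u\,\alpha_k.$$

Finally, $C_k$ and $p_k$ move by the same translation. By (4), the $k$-th boundary term of $S(t)$ is thus

$$2\int_{C_k}\big(\psi+\log|w-p_k|^2\big)\,\alpha_k,$$

in which only $\psi$ depends on $t$. Its derivative is $2\int_{C_k}u\,\alpha_k$, which cancels the previous contribution. ∎

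## 5. The connections

Consider the complex Hessian of $\varphi$ in the two variables $(t,w)$. It is invariant under $(t,w)\mapsto(t,\gamma^tw)$, because $\log|(\gamma^t)'(w)|^2$ is pluriharmonic. Let $\partial_t+a\,\partial_w$ be the lift of $\partial_t$ that is orthogonal to $\partial_w$ for this Hermitian form. Let $G$ be the value of the form on this lift. Explicitly,

$$a=-2e^{-\varphi}\varphi_{t\bar w},\qquad G=\varphi_{t\bar t}-\tfrac12e^\varphi|a|^2.\tag{9}$$

Set $t=0$. By invariance, $G$ is a function on $X^\circ$. The lift $\partial_t+V\partial_w$ is also invariant, since $F^t$ is equivariant. Hence $(a-V)\partial_w$ is a vector field on $X^\circ$.

Near $w_j$, the map $(t,w)\mapsto(t,F^tw)$ is a holomorphic change of coordinates that pulls $\varphi$ back to $\psi$. So (9) holds there with $\psi$ and $a-V$ in place of $\varphi$ and $a$. Substituting (5) gives

$$a-V=\ell_t\,\zeta+O(r^2Y^2),\qquad G=-\frac{2\ell_{t\bar t}}Y+O(Y^{-2}).\tag{10}$$

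Now put $\mu=a_{\bar w}$. From (9),

$$\mu=-2e^{-\varphi}\big(\varphi_{t\bar w\bar w}-\varphi_{\bar w}\varphi_{t\bar w}\big)=-2e^{-\varphi}\,\overline{T_{\bar t}}.\tag{11}$$

**Lemma 4.** *We have $T_{\bar t}\in\mathcal Q$, and $\mu$ is the harmonic representative of $\partial_t$. If $Q$ is a holomorphic quadratic differential on $X^\circ$ with $Q=b_j(w-w_j)^{-2}+O(|w-w_j|^{-1})$ at each $w_j$, then*

$$(Q,\mu)=(Q,\nu)-\pi\sum_jb_j\,\partial_t\log h_j.\tag{12}$$

*Proof.* The function $T$ is holomorphic in $w$, and $\gamma^t$ is holomorphic in $t$. Applying $\partial_{\bar t}$ to $T(t,\gamma^tw)(\gamma^t)'(w)^2=T(t,w)$ thus shows that $T_{\bar t}$ is a holomorphic quadratic differential on $X^\circ$. The leading term $\frac12(w-w_j(t))^{-2}$ of $T$ is holomorphic in $t$, so $T_{\bar t}$ has at most simple poles. By (11), $\mu$ is harmonic, and $\mu=O(rY^2)$ at the cusps.

By Stokes' theorem,

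$$\int_{D_\delta}Q(\mu-\nu)\,d^2w=\frac1{2i}\int_{\partial D_\delta}Q(a-V)\,dw.$$

The integrand on the right is a $1$-form on $X^\circ$, so the integrals over $C_k$ and $C_k'$ cancel. By (10), the clockwise circle around $w_j$ contributes $-\pi b_j\,\partial_t\log h_j+o(1)$. This proves (12). Taking all $b_j=0$ shows that $\mu$ and $\nu$ represent the same tangent vector. ∎

**Proof of (b).** By (F2), $F^t$ extends to a quasiconformal map of the sphere. The extension conjugates $L_k$ to $L_k^t$, so it fixes $0,1,\infty$. Hence $V$ is given by the integral in (F1).

Near $w_j$, $V$ is constant and $\nu=0$. Differentiate the integral at $w_j$ and split it over the translates of $D$:

$$0=V_w(w_j)=-\frac1\pi\int_\Omega\nu(s)\Big(\frac1{(s-w_j)^2}-\frac1{s(s-1)}\Big)d^2s=-\frac2\pi(\mathcal E_j,\nu).$$

Now (12) with $Q=\mathcal E_j$ gives $\partial_t\log h_j=-\frac2\pi R_j(\mu)$. Since $T-\sum_j\mathcal E_j\in\mathcal Q$, formulas (7) and (12) give

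$$S_t=2\Big(T-\sum_j\mathcal E_j,\ \nu\Big)=2\Big(T-\sum_j\mathcal E_j,\ \mu\Big)=2\pi R_0(\mu).$$

Together these give $\mathscr S_t=2\mathscr R(\mu)$. ∎

## 6. The Chern forms

Part (c) amounts to the two identities

$$S_{t\bar t}=-\|\mu\|_{WP}^2,\qquad (\log h_j)_{t\bar t}=-\frac{4\pi}3\|\mu\|^2_{TZ,j}\qquad\text{at }t=0.\tag{13}$$

**The Weil–Petersson form.** For fixed small $t$, the maps $F^{t+s}(F^t)^{-1}$ have the properties in Lemma 1, with $s$ as parameter. So Proposition 3 holds at $t$, with the vector field $V^t=(\partial_tF^t)\circ(F^t)^{-1}$. Fix a small $\delta$. Stokes' theorem turns (7) into

$$S_t(t)=-i\int_{\partial D^t_\delta}T(t,w)\,V^t(w)\,dw.$$

Near $\partial D_\delta$, the function $V^t(w)$ is holomorphic in both $t$ and $w$. By Cauchy's theorem we may replace the contour by the fixed contour $\partial D_\delta$. Then $\partial_{\bar t}$ acts only on $T$. Using Stokes' theorem again, followed by (12) and (11), we get

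$$S_{t\bar t}(0)=-i\int_{\partial D_\delta}T_{\bar t}\,V\,dw=2(T_{\bar t},\nu)=2(T_{\bar t},\mu)=-\int_D|\mu|^2e^\varphi\,d^2w.$$

This is the first identity in (13).

**The Takhtajan–Zograf form.** We first check that

$$G-2e^{-\varphi}G_{w\bar w}=|\mu|^2.\tag{14}$$

A substitution $w\mapsto w+\lambda t$, with $\lambda$ constant, preserves the Liouville equation, $G$ and $\mu$, and shifts $a$ by a constant. So we may assume that $a=0$ at the point in question. At that point $G=\varphi_{t\bar t}$ and $a_w=-2e^{-\varphi}\varphi_{tw\bar w}=-\varphi_t$. Hence (9) and (1) give

$$G_{w\bar w}=\tfrac12e^\varphi\big(\varphi_{t\bar t}+|\varphi_t|^2\big)-\tfrac12e^\varphi\big(|a_w|^2+|a_{\bar w}|^2\big)=\tfrac12e^\varphi\big(G-|\mu|^2\big),$$

which is (14).

Pull (14) back by $J_j$ and average over $0\le x\le1$. The averages $f(y)$ of $G$ and $M(y)$ of $|\mu|^2$ satisfy

$$f-\tfrac12y^2f''=M\qquad(0<y<\infty).$$

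Both $G$ and $|\mu|$ tend to $0$ at every cusp, so $f$ and $M$ are bounded. Also $M$ decays exponentially as $y\to\infty$, since $\mu=O(rY^2)$.

The homogeneous equation has the solutions $y^2$ and $y^{-1}$, and no nonzero combination of them is bounded. So $f$ is the unique bounded solution, namely

$$f(y)=\frac23\Big(\frac1y\int_0^yM(s)\,ds+y^2\int_y^\infty\frac{M(s)}{s^3}\,ds\Big).$$

It follows that

$$\lim_{y\to\infty}yf(y)=\frac23\int_0^\infty M(s)\,ds=\frac23\|\mu\|^2_{TZ,j}.$$

By (10) and $Y=4\pi y$, the same limit equals $-\ell_{t\bar t}/2\pi$. This is the second identity in (13), and (c) is proved. ∎

## 7. Independence of the choices

It remains to prove (a). Smoothness was shown in §3.

Replacing $w_j$ by $\gamma w_j$ multiplies the frame $dw$ of $\mathcal L_j$ by $\gamma'(w_j)$. It replaces $J_j$ by $\gamma J_j$, so it multiplies $h_j$ by $|\gamma'(w_j)|^2$. Thus $h_j$ is a metric on $\mathcal L_j$. We must show that $e^{S/\pi}$ changes by the same factor and does not otherwise depend on $D$.

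For $k\ge2$, formulas (1) and (4) give

$$L_k^*\Lambda-\Lambda=\Big(\Big|\varphi_w+\frac2{w-p_k}\Big|^2-|\varphi_w|^2\Big)d^2w=d\theta_k.$$

Also $L_1^*\Lambda-\Lambda=0=d\theta_1$. Since $\Sigma$ is free, there are unique $1$-forms $\theta_\gamma$ on $\Omega^\circ$ with $\theta_{L_k}=\theta_k$ and $\theta_{\gamma\sigma}=\sigma^*\theta_\gamma+\theta_\sigma$. Choose $\rho\in C_c^\infty(\Omega)$ with $\sum_\gamma\rho\circ\gamma=1$, and form the locally finite sum

$$\eta=-\sum_\gamma(\rho\circ\gamma)\,\theta_\gamma.$$

Then $L_k^*\eta-\eta=\theta_k$. So $\Lambda-d\eta$ is a $2$-form on $X^\circ$, defined without reference to $D$.

At the punctures $\eta=O(|\log r|)$ and $d\eta=O(1/r)$. Stokes' theorem therefore gives

$$\int_{D_\delta}\Lambda+\sum_k\int_{C_k}\theta_k=\int_{D_\delta}(\Lambda-d\eta)+o(1).$$

The integral on the right is taken over $X$ with $n$ discs removed. These discs depend only on the lifts $w_j$, so $S$ depends on $D$ only through these lifts.

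Replacing $w_j$ by $\gamma w_j$ replaces the disc $r<\delta$ by a region $r<\delta\,|\gamma'(w_j)|^{-1}(1+O(\delta))$. By (6), $\Lambda-d\eta=(1+o(1))\,r^{-2}d^2w$ near $w_j$. Hence $S$ changes by $2\pi\log|\gamma'(w_j)|$, and $e^{S/\pi}$ is multiplied by $|\gamma'(w_j)|^2$. This proves (a) and completes the proof of the theorem. ∎

**Remark.** Lemmas 1, 2 and 4 and the second half of §6 also apply to the punctured sphere, with trivial group and with the coordinate $1/w$ at $\infty$. This gives the potentials for the Takhtajan–Zograf metrics on $\mathcal M_{0,n}$ in [PTT, Proposition 1].
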